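\documentclass[fleqn,a4paper,11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\N{\mathbb N}
\def\E{\mathbb E}
\def\P{\mathbb P}

\title{Uniqueness in law for critical stochastic evolution equations with continuous coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the equation $dX=[AX+(-A)^{1/2}F(X)]dt+\sigma(X)dW$ in a Hilbert space. We prove uniqueness in law, from every initial point, when $F$ is continuous and $\sigma\sigma^*$ is a continuous, nondegenerate, Hilbert--Schmidt perturbation of the identity. For $\sigma=I$ this answers a question of Priola. The proof rests on an integral inequality which replaces a pointwise gradient bound known to be false. We then show that uniqueness can fail if $F$ is only bounded and Borel, if $(-A)^{1/2}$ is replaced by a more singular operator, or if the Hilbert--Schmidt class is replaced by a larger Schatten class.
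\end{abstract}

\noindent{\bf 2020 Mathematics Subject Classification}: 60H15, 35R15, 60J60

\section{Introduction and preliminaries}

In \cite{Pr21} Priola considered the equation
\begin{equation}\label{e1.1}
dX(t)=[AX(t)+(-A)^{1/2}F(X(t))]dt+dW(t),\qquad X(0)=x,
\end{equation}
in an infinite dimensional separable Hilbert space $H$. Here $W$ is a cylindrical Wiener process, $F:H\to H$, and $A$ is self--adjoint with an orthonormal basis of eigenvectors,
$$
Ae_k=-\lambda_ke_k,\qquad 0<\lambda_1\le\lambda_2\le\cdots,\qquad \sum_k\lambda_k^{-1}<\infty .
$$
Equations of Burgers and of Cahn--Hilliard type have this form. If $F$ is continuous with linear growth, a weak solution exists by compactness. Uniqueness in law was deduced in \cite{Pr21} from the estimate
\begin{equation}\label{e1.2}
\sup_H|(-A)^{1/2}Du|\le C\sup_H|f|,\qquad u=\int_0^\infty e^{-t}P_tf\,dt,
\end{equation}
where $P_t$ is the Ornstein--Uhlenbeck semigroup, which corresponds to $F=0$. The exponent $1/2$ is critical, since the natural bound for $(-A)^{1/2}DP_t$ is $C/t$. In fact \eqref{e1.2} is false, as Dolera and Priola showed in \cite{DoPr24}. The corrected version \cite{Pr23} proves uniqueness for locally H\"older continuous $F$ and leaves open whether continuity is enough.

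Our purpose is to show that it is. We allow a state dependent noise as well:
\begin{equation}\label{e1.3}
\left\{\begin{array}{l}
dX(t)=[AX(t)+(-A)^{1/2}F(X(t))]dt+\sigma(X(t))dW(t),\\[1mm]
X(0)=x,
\end{array}\right.
\end{equation}
where $\sigma:H\to L(H)$ is strongly Borel. A \emph{weak solution} is a mild solution with continuous paths in $H$, defined on some filtered probability space carrying $W$. It is \emph{strong} if it is adapted to the augmented filtration of $W$. We write $\mathcal S_p$ for the Schatten classes, so that $\mathcal S_2$ is the Hilbert--Schmidt class.

\begin{Theorem}\label{t1}
Let $F:H\to H$ be continuous. Assume that $a(y)=\sigma(y)\sigma(y)^*$ is invertible for each $y\in H$, and that $a-I$ is a continuous map from $H$ to $\mathcal S_2$. Then, for every $x\in H$, any two weak solutions of \eqref{e1.3} have the same law.
\end{Theorem}

No growth condition and no modulus of continuity is required. Our second result shows that the theorem is sharp in three respects.

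\begin{Theorem}\label{t2}
Let $A$ be any operator as above. In each of the following classes there is an equation which has, for every $x\in H$, a continuum of strong solutions with pairwise different laws.
\begin{itemize}
\item[\rm(i)] Equation \eqref{e1.1} with $F$ Borel and $\sup_H|F|\le5$.
\item[\rm(ii)] Equation \eqref{e1.1}, read coordinatewise, with $F$ bounded and uniformly continuous and with $(-A)^{1/2}$ replaced by $e_k\mapsto\psi_ke_k$. Here $(\psi_k)$ is any prescribed positive sequence with $\psi_k/\sqrt{\lambda_k}\to\infty$.
\item[\rm(iii)] Equation \eqref{e1.3} with $F=0$, $\sigma$ diagonal, $\frac34I\le\sigma\le\frac54I$, and $a-I$ bounded and continuous from $H$ to $\mathcal S_p$ for every $p>2$.
\end{itemize}
\end{Theorem}

The drift in (i) cannot be small: \eqref{e1.1} is weakly well posed for every Borel $F$ with $\sup_H|F|<1/\sqrt2$ (Corollary \ref{c3.4}). We do not determine the exact threshold between $1/\sqrt2$ and $5$.

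\begin{Remark}
Theorem \ref{t1} is a Hilbert space counterpart of the theorem of Stroock and Varadhan \cite{StVa79}. Infinite dimensional martingale problems with variable covariance were treated by Zambotti \cite{Za00}, for H\"older continuous trace class perturbations, and by Athreya, Bass, Gordina and Perkins \cite{ABGP06}. The latter paper also assumes H\"older continuity, but its class of covariances is not contained in ours. Singular drifts with coloured noise are studied in \cite{BeOrSc}. As far as we know, the earlier uniqueness theorems for a general drift at the critical exponent require more than continuity.
\end{Remark}

Our argument has points in common with the method of Da Prato and Debussche \cite{DaDe17}. They commute the gradient with the transition semigroup, and integrate the resulting identity against a measure that the semigroup preserves. For the Ornstein--Uhlenbeck semigroup their identity is
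\begin{equation}\label{e1.4}
P_t\langle D\varphi,h\rangle=\langle DP_t\varphi,h\rangle-\int_0^tP_{t-s}\langle Ah,DP_s\varphi\rangle\,ds .
\end{equation}
They bound the last term by an estimate in negative Sobolev norms with singularity $s^{-1+\delta/2}$, $\delta>0$, and obtain an integration by parts inequality. The drift of \eqref{e1.1} corresponds to the excluded value $\delta=0$. To reach it we use the differential form of \eqref{e1.4}, with the gradient itself in place of $h$. The commutator term then has a sign and is the quantity to be estimated, while integration by parts is the input.

With the invariant Gaussian measure this computation gives the known $L^2$ form of \eqref{e1.2}; see \cite{DaZa02}, and also \cite{ChGo01} for $L^p$ and \cite{GeLu08} for nonautonomous equations in $\R^n$. That form does not control a solution near a given initial point. We integrate instead against the laws of the Ornstein--Uhlenbeck process started at $x$, with a time weight $t^\theta$. The inequality holds for $\theta>0$, and it controls the occupation measure of a solution for $\theta<1$.

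The paper is arranged as follows. The integral inequality is proved in Section 2. In Section 3 we deduce an estimate of Krylov type and a more general form of Theorem \ref{t1}. The perturbation and localization scheme used there is that of \cite{StVa79}, and the existence argument is that of \cite{Kr80}. Section 4 contains the examples.

\bigskip

We end the introduction by fixing the framework of Sections 2 and 3, where $(\lambda_k)$ may be \emph{any} sequence of nonnegative numbers. We identify $H$ with $\ell^2\subset\R^\N$ and set $\Lambda=\operatorname{diag}(\lambda_k)$. The norms of $\ell^2$ and $\mathcal S_2$ are $|\cdot|$ and $\|\cdot\|_2$, and $\pi_n$ is the projection on the first $n$ coordinates.

Let $E$ be a Polish space continuously injected in $\R^\N$, for instance $H$ or $\R^\N$. By the Lusin--Souslin theorem, Borel subsets of $E$ are Borel in $\R^\N$. Let $b_k,a_{jk}$ be locally bounded Borel functions on $E$. A \emph{solution in $E$ starting at $x$} of
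\begin{equation}\label{e1.5}
dX_k=b_k(X)dt+dM_k,\qquad d\langle M_j,M_k\rangle=a_{jk}(X)dt,\qquad j,k\in\N,
\end{equation}
is an adapted process with continuous paths in $E$ such that $X(0)=x$ and \eqref{e1.5} holds with continuous local martingales $M_k$. A weak solution of \eqref{e1.3} is a solution in $H$ with $a=\sigma\sigma^*$ and
\begin{equation}\label{e1.6}
b_k(y)=-\lambda_ky_k+\sqrt{\lambda_k}\,F_k(y).
\end{equation}
Laws of solutions are characterized by countably many martingale identities on the path space. This has the following standard consequences, see \cite[Chapter 6]{StVa79} and \cite[Chapter 4]{EtKu86}.
\begin{itemize}
\item[(M1)] Let $\tau$ be a bounded stopping time on the path space. Under the law of a solution, the conditional law of $X(\tau+\cdot)$ given $X(\cdot\wedge\tau)$ is almost surely the law of a solution starting at $X(\tau)$.
\item[(M2)] Suppose that for each $y$ there is exactly one solution law $\P_y$ starting at $y$. Then $y\mapsto\P_y$ is Borel. Moreover, a process which starts at $x$, solves \eqref{e1.5} up to a bounded stopping time $\tau$, and is then continued according to $\P_{X(\tau)}$, has law $\P_x$.
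\end{itemize}

\section{Integral estimates of $\Lambda^{1/2}Du$ and of $D^2u$}

Fix $x\in\R^\N$, $T>0$, $\theta\in(0,1)$ and $\omega>0$. Let $Z$ solve
\begin{equation}\label{e2.1}
dZ_k=-\lambda_kZ_k\,dt+dW_k,\qquad Z(0)=x,
\end{equation}
with independent Brownian motions $W_k$. The law $\mu_t$ of $Z(t)$ is the product of the Gaussian measures with means and variances
$$
\bar x_k(t)=e^{-\lambda_kt}x_k,\qquad q_k(t)=\int_0^te^{-2\lambda_ks}ds .
$$
For $\lambda_k>0$ we have $1/q_k(t)=2\lambda_k+2\lambda_k/(e^{2\lambda_kt}-1)$. Hence, also when $\lambda_k=0$,
\begin{equation}\label{e2.2}
\frac1{q_k(t)}\le2\lambda_k+\frac1t .
\end{equation}
On $(0,T)\times\R^\N$ we consider the finite measure
$$
\nu(dt,dy)=w(t)\,\mu_t(dy)\,dt,\qquad w(t)=t^\theta e^{\omega t}.
$$
Let $\mathcal D_n$ be the space of smooth functions of $(t,y_1,\dots,y_n)\in[0,T]\times\R^n$ which are bounded together with all their derivatives. The union $\mathcal D$ of these spaces is dense in $L^2$ of every finite Borel measure on $(0,T)\times\R^\N$. For $f\in\mathcal D_n$ set
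$$
u(t,\cdot)=\int_t^TP_{s-t}f(s,\cdot)\,ds .
$$
By Mehler's formula, $u$ is a smooth bounded function of $(t,y_1,\dots,y_n)$ with bounded space derivatives of all orders, and
\begin{equation}\label{e2.3}
\partial_tu+Lu=-f,\qquad u(T,\cdot)=0,\qquad L=\tfrac12\Delta-\langle\Lambda y,D\rangle .
\end{equation}
All sums in this section are therefore finite. We define $\Gamma_f\ge0$ by
$$
\Gamma_f^2=\|D^2u\|_2^2+2|\Lambda^{1/2}Du|^2+\Big(\frac\theta t+\omega\Big)|Du|^2 .
$$
Since $\theta>0$, we have $\Gamma_f\in L^2(\nu)$.

\begin{Lemma}\label{l2.1}
For $f\in\mathcal D$,
\begin{equation}\label{e2.4}
\int\Gamma_f^2\,d\nu=2\int\langle Df,Du\rangle\,d\nu .
\end{equation}
\end{Lemma}

\begin{proof}
The differential form of \eqref{e1.4} is $DL=LD-\Lambda D$. Applied to \eqref{e2.3}, it gives $(\partial_t+L)Du=\Lambda Du-Df$. Consequently
$$
(\partial_t+L)|Du|^2=\|D^2u\|_2^2+2|\Lambda^{1/2}Du|^2-2\langle Df,Du\rangle .
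$$
Let $\phi(t)=\int|Du(t,\cdot)|^2d\mu_t$. By It\^o's formula, $\phi'(t)$ is the integral of the right hand side with respect to $\mu_t$. As $w(0)=0$ and $\phi(T)=0$,
$$
0=\int_0^T(w\phi)'\,dt=\int_0^Tw\,\Big[\Big(\frac\theta t+\omega\Big)\phi+\phi'\Big]dt,
$$
which is \eqref{e2.4}.
\end{proof}

\begin{Lemma}\label{l2.2}
For $f\in\mathcal D$ and $t\in(0,T)$,
\begin{equation}\label{e2.5}
\Big|\int\langle Df,Du\rangle\,d\mu_t\Big|\le\theta^{-1/2}\,\|f\|_{L^2(\mu_t)}\|\Gamma_f\|_{L^2(\mu_t)} .
\end{equation}
\end{Lemma}

\begin{proof}
The adjoint of $D_k$ in $L^2(\mu_t)$ is $D_k^*=-D_k+q_k^{-1}(y_k-\bar x_k)$. So the integral in \eqref{e2.5} equals $\int f\sum_kD_k^*D_ku\,d\mu_t$. Since $D_jD_k^*=D_k^*D_j+q_k^{-1}\delta_{jk}$, we have
$$
\int\Big(\sum_kD_k^*D_ku\Big)^2d\mu_t=\int\Big(\|D^2u\|_2^2+\sum_k\frac{(D_ku)^2}{q_k(t)}\Big)d\mu_t .
$$
By \eqref{e2.2} the last integrand is at most $\theta^{-1}\Gamma_f^2$. The Cauchy--Schwarz inequality gives \eqref{e2.5}.
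\end{proof}

Inserting \eqref{e2.5} in \eqref{e2.4} and using the Cauchy--Schwarz inequality in $t$, we obtain our substitute for \eqref{e1.2}.

\begin{Corollary}\label{c2.3}
For $f\in\mathcal D$,
\begin{equation}\label{e2.6}
\|\Gamma_f\|_{L^2(\nu)}\le2\theta^{-1/2}\,\|f\|_{L^2(\nu)} .
\end{equation}
\end{Corollary}

The constant is independent of $x$, $T$, $\omega$, $(\lambda_k)$ and the number of variables.

\section{Integral estimates of solutions and uniqueness}

Fix $\kappa\in(0,1)$ and $R>0$. A triple $(a,F,G)$, where $a$ is a symmetric operator on $\ell^2$ and $F,G\in\ell^2$, is called \emph{admissible} if
\begin{equation}\label{e3.1}
\|a-I\|_2^2+2|F|^2\le\kappa^2,\qquad|G|\le R .
\end{equation}
This is a condition of Cordes type. It implies $(1-\kappa)I\le a\le(1+\kappa)I$. We choose $\theta$ close to $1$ and $\omega$ large, so that
$$
\rho:=\theta^{-1/2}\big(\kappa+2R\,\omega^{-1/2}\big)<1 .
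$$
For $f\in\mathcal D$ and an admissible triple put
$$
B_f=\tfrac12\operatorname{Tr}[(a-I)D^2u]+\langle F,\Lambda^{1/2}Du\rangle+\langle G,Du\rangle .
$$
The Cauchy--Schwarz inequality gives the pointwise bound
\begin{equation}\label{e3.2}
|B_f|\le\Big(\frac\kappa2+\frac R{\sqrt\omega}\Big)\Gamma_f=\frac{\rho\sqrt\theta}2\,\Gamma_f .
\end{equation}
We consider continuous adapted processes in $\R^\N$ with $X(0)=x$ and
\begin{equation}\label{e3.3}
dX_k=(-\lambda_kX_k+\sqrt{\lambda_k}F_k+G_k)dt+dM_k,\qquad d\langle M_j,M_k\rangle=a_{jk}\,dt .
\end{equation}
For the moment $(a,F,G)$ is any progressively measurable process with admissible values. It\^o's formula for $u(t,X(t))$ and \eqref{e2.3} yield
\begin{equation}\label{e3.4}
\E\int_0^Tf(t,X(t))\,dt=u(0,x)+\E\int_0^TB_f\,dt,\qquad f\in\mathcal D,
\end{equation}
where the derivatives of $u$ in $B_f$ are evaluated at $(t,X(t))$. Since $\theta<1$, the constant $C_0=(\int_0^Tw^{-1}dt)^{1/2}$ is finite, and
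\begin{equation}\label{e3.5}
|u(0,x)|=\Big|\int_0^T\!\!\int f\,d\mu_t\,dt\Big|\le C_0\|f\|_{L^2(\nu)} .
\end{equation}

\begin{Lemma}\label{l3.1}
For every such process $X$ and every Borel function $g$ on $(0,T)\times\R^\N$,
\begin{equation}\label{e3.6}
\E\int_0^T|g(t,X(t))|\,dt\le\frac{C_0}{1-\rho}\,\|g\|_{L^2(\nu)} .
\end{equation}
\end{Lemma}

\begin{proof}
Fix $n\in\N$ and $\epsilon\in(0,1)$. On a product space take an independent solution $Z$ of \eqref{e2.1}, and set
$$
X^\epsilon=\bar x+\sqrt{1-\epsilon}\,(X-\bar x)+\sqrt\epsilon\,(Z-\bar x).
$$
Then $X^\epsilon$ starts at $x$ and satisfies \eqref{e3.3} with the admissible triple
$$
\big(I+(1-\epsilon)(a-I),\ \sqrt{1-\epsilon}\,F,\ \sqrt{1-\epsilon}\,G\big).
$$
Let $C_{n,\epsilon}\in[0,\infty]$ be the best constant in
$$
\E\int_0^T|g(t,X^\epsilon(t))|\,dt\le C_{n,\epsilon}\|g\|_{L^2(\nu)}
$$
for Borel functions $g$ of $(t,y_1,\dots,y_n)$.
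\medskip

{\it Step 1}. $C_{n,\epsilon}$ is finite.
\medskip

For $t\in(0,T]$ define $Y\in\R^n$ by $Y_k=q_k(t)^{-1/2}(X_k(t)-\bar x_k(t))$. By variation of constants, $Y=Y'+Y''$, where
\begin{align*}
Y_k'&=q_k(t)^{-1/2}\int_0^te^{-\lambda_k(t-s)}(\sqrt{\lambda_k}F_k+G_k)\,ds,\\
Y_k''&=q_k(t)^{-1/2}\int_0^te^{-\lambda_k(t-s)}dM_k(s).
\end{align*}
We have $|Y_k'|\le\sqrt T(\sqrt{\lambda_k}+R)$. For $\xi\in\R^n$, the variable $\langle\xi,Y''\rangle$ is the final value of a continuous martingale with bracket at most $(1+\kappa)|\xi|^2$. Thus $\E e^{\langle\xi,Y''\rangle}\le e^{(1+\kappa)|\xi|^2/2}$. Integrating in $\xi$ against the law $N(0,2cI_n)$, we get
$$
\E e^{c|Y''|^2}\le(1-2c(1+\kappa))^{-n/2},\qquad0<c<\frac1{2(1+\kappa)} .
$$
As $\kappa<1$, some $c>1/4$ is allowed. Hence $C_1:=\sup_{0<t\le T}\E e^{|Y|^2/4}<\infty$.

Given $X$, the vector $\big(q_k(t)^{-1/2}(X^\epsilon_k(t)-\bar x_k(t))\big)_{k\le n}$ has law $N(\sqrt{1-\epsilon}\,Y,\epsilon I_n)$. The density of this law with respect to $N(0,I_n)$ has, in $L^2(N(0,I_n))$, the norm
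$$
(\epsilon(2-\epsilon))^{-n/4}\exp\Big(\frac{(1-\epsilon)|Y|^2}{2(2-\epsilon)}\Big)\le\epsilon^{-n/4}e^{|Y|^2/4} .
$$
Therefore $\E|g(t,X^\epsilon(t))|\le\epsilon^{-n/4}C_1\|g(t,\cdot)\|_{L^2(\mu_t)}$, and $C_{n,\epsilon}\le\epsilon^{-n/4}C_1C_0$.
\medskip

{\it Step 2}. A bound independent of $n$ and $\epsilon$.
\medskip

Let $f\in\mathcal D_n$. The function $\Gamma_f$ depends only on $(t,y_1,\dots,y_n)$. So \eqref{e3.4} for $X^\epsilon$, with \eqref{e3.5}, \eqref{e3.2} and \eqref{e2.6}, gives
$$
\Big|\E\int_0^Tf(t,X^\epsilon(t))\,dt\Big|\le(C_0+\rho\,C_{n,\epsilon})\|f\|_{L^2(\nu)} .
$$
By Step 1 and density, $C_{n,\epsilon}\le C_0+\rho\,C_{n,\epsilon}$, and hence $C_{n,\epsilon}\le C_0/(1-\rho)$. Let $\eta$ be the occupation measure $\eta(dt,dy)=\P(X(t)\in dy)\,dt$. Letting $\epsilon\to0$ we find
$$
\Big|\int f\,d\eta\Big|\le\frac{C_0}{1-\rho}\,\|f\|_{L^2(\nu)},\qquad f\in\mathcal D .
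$$
Since $\mathcal D$ is dense in $L^2(\nu+\eta)$, this holds for all bounded Borel $f$. Monotone convergence gives \eqref{e3.6}.
\end{proof}

\begin{Proposition}\label{p3.2}
Let $(a,F,G)$ be a Borel function on $\R^\N$ with admissible values. For every $x\in\R^\N$, equation \eqref{e3.3} with coefficients $(a,F,G)(X(t))$ has a solution in $\R^\N$ starting at $x$, and its law is unique.
\end{Proposition}

\begin{proof}
{\it Step 1}. Uniqueness.
\medskip

Let $X,X'$ be two solutions starting at $x$. By Lemma \ref{l3.1},
$$
\ell(g)=\E\int_0^Tg(t,X(t))\,dt-\E\int_0^Tg(t,X'(t))\,dt
$$
is a bounded linear functional on $L^2(\nu)$. Now $B_f$ is a Borel function of $(t,y)$, and \eqref{e3.4} gives $\ell(f)=\ell(B_f)$ for $f\in\mathcal D$. By \eqref{e3.2} and \eqref{e2.6}, $\|B_f\|_{L^2(\nu)}\le\rho\|f\|_{L^2(\nu)}$. Thus $\|\ell\|\le\rho\|\ell\|$, and $\ell=0$. Since $T$ is arbitrary and paths are continuous, $X(t)$ and $X'(t)$ have the same law for all $t$.

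Suppose that the joint laws at times $t_1<\dots<t_m$ agree, and let $t_{m+1}>t_m$. Condition both processes on the values $y^1,\dots,y^m$ taken at $t_1,\dots,t_m$. By (M1), for almost all such values, the two conditional laws after $t_m$ are laws of solutions starting at $y^m$. By what we have just proved, their marginals at time $t_{m+1}-t_m$ agree. By induction all finite dimensional distributions agree.
\medskip

{\it Step 2}. Existence.
\medskip

Let $\bar\mu=\int_0^\infty e^{-t}\mu_t\,dt$. The function $\Theta=(a-I,F,G)$ takes values in the closed bounded convex subset $\mathcal C$ of $\mathcal S_2\times\ell^2\times\ell^2$ defined by \eqref{e3.1}. Take its conditional expectation under $\bar\mu$ given $y_1,\dots,y_n$, set to zero all entries with an index larger than $n$, and mollify in $\R^n$. These operations preserve $\mathcal C$, and the finite dimensional marginals of $\bar\mu$ have densities. We obtain in this way Lipschitz $\mathcal C$--valued functions $\Theta^j$, each with finitely many variables and nonzero entries, such that $\Theta^j\to\Theta$ in $L^2(\bar\mu)$.

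The equation with coefficients $\Theta^j$ consists of a finite dimensional nondegenerate Lipschitz equation and of independent Ornstein--Uhlenbeck processes. Let $\P^j$ be the law of its solution. For each $k$, the quantities $\sqrt{\lambda_k}F^j_k+G^j_k$ and $a^j_{kk}$ are bounded uniformly in $j$. So each coordinate is tight, and along a subsequence $\P^j\to\P$ weakly on $C([0,\infty);\R^\N)$. Estimate \eqref{e3.6} passes to $\P$ for bounded continuous $g$, and then for Borel $g$ as at the end of the proof of Lemma \ref{l3.1}.

Let $\mathcal L^j$ and $\mathcal L$ be the Kolmogorov operators associated with $\Theta^j$ and $\Theta$. Let $\varphi\in C_c^\infty(\R^n)$ and $s<t\le T$, and let $\Psi$ be a bounded continuous function of the path up to time $s$. Put
$$
V^i=\Psi\cdot\Big(\varphi(X(t))-\varphi(X(s))-\int_s^t\mathcal L^i\varphi(X(r))\,dr\Big),
$$
and define $V$ in the same way with $\mathcal L$. Each $V^i$ is bounded and continuous, and $\E^{\P^j}V^j=0$. By \eqref{e3.6},
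$$
|\E^{\P^j}V^i|\le C\|\Theta^i-\Theta^j\|_{L^2(\bar\mu)},\qquad\E^{\P}|V-V^i|\le C\|\Theta-\Theta^i\|_{L^2(\bar\mu)},
$$
with $C$ independent of $i$ and $j$. Letting $j\to\infty$ and then $i\to\infty$, we get $\E^\P V=0$. Hence $\P$ is the law of a solution.
\end{proof}

We can now prove uniqueness in a form which contains Theorem \ref{t1}.

\begin{Theorem}\label{t3.3}
Let $E$ be a Polish space continuously injected in $\R^\N$. Let $a(y)$, $y\in E$, be positive invertible operators on $\ell^2$ such that $a-I:E\to\mathcal S_2$ is continuous. Let $F:E\to\ell^2$ be Borel and locally bounded. Assume that every point of $E$ has a neighbourhood $U$ such that, for some $N\in\N$,
\begin{equation}\label{e3.7}
\sup_{y\in U}|(I-\pi_N)F(y)|<\frac1{\sqrt2} .
\end{equation}
Then any two solutions in $E$ of \eqref{e1.5}--\eqref{e1.6} with the same starting point have the same law. Condition \eqref{e3.7} holds whenever $F$ is continuous.
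\end{Theorem}

\begin{proof}
The last assertion follows from $|(I-\pi_N)F(y)|\le|F(y)-F(z)|+|(I-\pi_N)F(z)|$.
\medskip

{\it Step 1}. Each $z\in E$ has a neighbourhood on which $b_k,a_{jk}$ agree with the coefficients of an equation that is well posed in $\R^\N$.
\medskip

Choose $c\in(0,1]$ with $a(z)\ge cI$, and set
$$
a_N=I+\pi_N(a(z)-I)\pi_N,\qquad Q=a_N^{-1/2} .
$$
Then $a_N\ge cI$. The operator $Q$ acts only on the first $N$ coordinates, so it extends to a homeomorphism of $\R^\N$. Moreover
$$
\|Qa(y)Q-I\|_2\le c^{-1}\big(\|a(y)-a(z)\|_2+\|a(z)-a_N\|_2\big).
$$
Condition \eqref{e3.7} is preserved when $N$ increases and $U$ shrinks. We can therefore choose $N$, an open set $U\ni z$ and $\kappa<1$ such that $F(y)$ and $\pi_Ny$ are bounded on $U$ and
$$
\|Qa(y)Q-I\|_2^2+2|(I-\pi_N)F(y)|^2\le\kappa^2,\qquad y\in U .
$$
Let $\tilde\lambda_k=0$ for $k\le N$ and $\tilde\lambda_k=\lambda_k$ for $k>N$. At the point $Qy$, with $y\in U$, set
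$$
\tilde a=Qa(y)Q,\qquad\tilde F=(I-\pi_N)F(y),\qquad\tilde G=Q\pi_Nb(y).
$$
Outside $QU$ set $(\tilde a,\tilde F,\tilde G)=(I,0,0)$. This triple is Borel and admissible for some $R$. By Proposition \ref{p3.2}, the corresponding equation \eqref{e3.3}, with the sequence $(\tilde\lambda_k)$, is well posed. Its image under $Q^{-1}$ is the required equation.
\medskip

{\it Step 2}. Uniqueness up to an exit time.
\medskip

Cover $E$ by countably many open balls $B(z_i,r_i)$ such that Step 1 applies on $U_i=B(z_i,2r_i)$. Denote by $\P^i_y$ the solution laws of the $i$-th auxiliary equation. For $x\in E$ let $i(x)$ be the least $i$ with $x\in B(z_i,r_i)$.

Let $X$ be a solution in $E$ starting at $x$. Write $i=i(x)$ and
$$
\tau_1=1\wedge\inf\{t:X(t)\notin U_i\}.
$$
Continue $X$ after $\tau_1$ according to $\P^i_{X(\tau_1)}$. By (M2) the resulting process $\tilde X$ has law $\P^i_x$. Since $\tilde X$ is continuous in $E$ on $[0,\tau_1]$,
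$$
\tau_1=1\wedge\lim_{m\to\infty}\inf\big\{t\in\mathbb Q_+:\tilde X(t)\notin B(z_i,2r_i-1/m)\big\}.
$$
The right hand side is a fixed Borel function of $\tilde X\in C([0,\infty);\R^\N)$. So the law of $X(\cdot\wedge\tau_1)$ is determined by $x$.
\medskip

{\it Step 3}. Iteration.
\medskip

On $C([0,\infty);E)$ define $\tau_{n+1}=\tau_n+\tau_1(X(\tau_n+\cdot))$. By (M1), Step 2 and induction, the law of $X(\cdot\wedge\tau_n)$ is the same for all solutions starting at $x$. It remains to check that $\tau_n\to\infty$ on every path. If $\tau_n\to\tau<\infty$, then $X(\tau_n)\to X(\tau)$. Hence, for large $n$, we have $i(X(\tau_n))\le j:=i(X(\tau))$ and $\tau_{n+1}-\tau_n<1$. For such $n$ the distance from $X(\tau_n)$ to $X(\tau_{n+1})$ is at least $\min_{i\le j}r_i$, a contradiction.
\end{proof}

\subsection{Consequences of Theorem \ref{t3.3}}

Theorem \ref{t1} is the case $E=H$. From now on we shall use that, for $A$ as in \eqref{e1.1} and $x\in H$, the process $Z$ has continuous paths in $H$, see \cite{IMMTZ90}.

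\begin{Corollary}\label{c3.4}
Let $F:H\to H$ be Borel with $\sup_H|F|<1/\sqrt2$. For every $x\in H$, equation \eqref{e1.1} has a weak solution, unique in law. For almost every $t$ the law of $X(t)$ has a density in $L^2(\mu_t)$.
\end{Corollary}

\begin{proof}
Extend $F$ by zero outside $H$, and let $X$ be the solution given by Proposition \ref{p3.2} with $a=I$ and $G=0$. By L\'evy's theorem the $M_k$ are independent Brownian motions. If $Z$ is driven by them, then $|X_k-Z_k|\le\lambda_k^{-1/2}$. So $X$ has continuous paths in $H$, and it is a weak solution. Uniqueness follows from Theorem \ref{t3.3}, and the last assertion from \eqref{e3.6} by duality.
\end{proof}

The freedom in the choice of $E$ lets us treat local nonlinearities of arbitrary growth.

\begin{Corollary}\label{c3.5}
Let $h:\R\to\R$ be continuous. Among solutions that are jointly continuous in time and space, uniqueness in law holds for
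\begin{itemize}
\item[\rm(a)] $dX=[\partial_\xi^2X+\partial_\xi h(X)]dt+dW$ on $[0,1]$, with Dirichlet conditions;
\item[\rm(b)] $dX=[-\Delta^2X+\Delta h(X)]dt+dW$ on $[0,1]^n$, $n\le3$, with Neumann conditions;
\item[\rm(c)] $dX=[\Delta X+h(X)]dt+(-\Delta)^{-1/2}dW$ on $[0,1]^n$, $n\le3$, with Dirichlet conditions.
\end{itemize}
\end{Corollary}

\begin{proof}
Let $E$ be the space of continuous functions on the closed domain, and let $e_k$ be the trigonometric eigenfunctions of the linear part. The map $y\mapsto h(y)$ is continuous from $E$ to $L^2$. In (a) and (b) use the coordinates $y_k=\langle y,e_k\rangle$. Then \eqref{e1.6} holds with $F_k(y)=-\langle h(y),\sqrt2\cos(\pi k\,\cdot)\rangle$ and $F_k(y)=-\langle h(y),e_k\rangle$ respectively. In (c) use $y_k=\sqrt{\lambda_k}\langle y,e_k\rangle$, which gives $F_k(y)=\langle h(y),e_k\rangle$. In each case $a=I$, and $F:E\to\ell^2$ is continuous by Bessel's inequality.
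\end{proof}

The noise in (c) is the endpoint $\gamma=1$ of the family $(-\Delta)^{-\gamma/2}dW$, $\gamma<1$, considered in \cite{DaDe17}.

\section{Examples of non-uniqueness}

In this section we prove Theorem \ref{t2}. In each example a slow mode is driven by a much faster one, which is driven by a still faster one, and so on. There is no fastest mode, and this leaves one parameter free. The use of infinitely many separated scales is in the spirit of the finite dimensional examples of Nadirashvili \cite{Na97} and Safonov \cite{Sa99} for measurable diffusion matrices.

Let $\mathcal H$ be the Hilbert space of real processes $d$, progressively measurable for the augmented filtration of $W$, such that
$$
\|d\|^2=\E\int_0^\infty e^{-t}d(t)^2\,dt<\infty .
$$

\begin{Lemma}\label{l4.1}
Let $T_k:\mathcal H\to\mathcal H$, $k\in\N$, be $K$--Lipschitz, with $K\ge1$. Let $\bar d_k\in\mathcal H$ and $\epsilon_k=\|T_k\bar d_{k+1}-\bar d_k\|$. If $\sum_kK^k\epsilon_k<\infty$, there exist $d_k\in\mathcal H$ with
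$$
d_k=T_kd_{k+1},\qquad\|d_k-\bar d_k\|\le\sum_{n\ge k}K^{n-k}\epsilon_n,\qquad k\in\N .
$$
\end{Lemma}

\begin{proof}
Set $d_k^{k-1}=\bar d_k$ and $d_k^n=T_k\cdots T_n\bar d_{n+1}$ for $n\ge k$. Then $\|d_k^n-d_k^{n-1}\|\le K^{n-k}\epsilon_n$. So $d_k=\lim_nd_k^n$ exists and satisfies the bound. The relation $d_k^n=T_kd_{k+1}^n$ passes to the limit.
\end{proof}

Below, $T_kd$ always has continuous paths, and we take the continuous version of $d_k$. For $y\in H$ we write $\hat y_j=\sqrt{2\lambda_j}\,y_j$. The processes $\hat Z_j$ are independent and Gaussian, and for $r\le s$
\begin{equation}\label{e4.1}
\E\hat Z_j(s)=\sqrt{2\lambda_j}\,e^{-\lambda_js}x_j,\qquad
\operatorname{Cov}(\hat Z_j(r),\hat Z_j(s))=e^{-\lambda_j(s-r)}(1-e^{-2\lambda_jr}).
\end{equation}
In particular, for fixed $0<r<s$,
\begin{equation}\label{e4.2}
\lim_{j\to\infty}\ \sup_{|x_j|\le1}\big\|\operatorname{Law}(\hat Z_j(r),\hat Z_j(s))-N(0,I_2)\big\|_{TV}=0 .
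\end{equation}

\subsection{A bounded Borel drift}

\begin{proof}[Proof of Theorem \ref{t2}(i)]
Let $i_1<j_1<i_2<j_2<\cdots$ be indices, to be chosen in Step 2. Set
$$
\chi_k(y)=\mathbf 1_{\{y_{j_k}\ge0\}},\qquad S_0=1,\qquad S_k=\chi_1\cdots\chi_k,
$$
and
\begin{equation}\label{e4.3}
F(y)=5\sum_{k\ge1}\big(S_k(y)-S_{k+1}(y)\big)\sin(\hat y_{i_{k+1}})\,e_{i_k} .
\end{equation}
At most one term is nonzero at each point. So $F$ is Borel and $|F|\le5$.
\medskip

{\it Step 1}. Reduction to a recursion, and approximate solutions.
\medskip

We look for a solution with $X_j=Z_j$ for $j\notin\{i_1,i_2,\dots\}$ and $\hat X_{i_k}=\hat Z_{i_k}+d_k$. Then $\chi_k(X)=\chi_k(Z)$. In the rest of the proof, $\chi_k$ and $S_k$ denote the processes $\chi_k(Z)$ and $S_k(Z)$. Put $\alpha_k=\lambda_{i_k}$ and
$$
R_kd(t)=\int_0^t\alpha_ke^{-\alpha_k(t-s)}d(s)\,ds .
$$
By Jensen's inequality, $R_k$ is a contraction of $\mathcal H$. The $i_k$-th coordinate of \eqref{e1.1} is equivalent to $d_k=T_kd_{k+1}$, where
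$$
T_kd=5\sqrt2\;R_k\big[(S_k-S_{k+1})\sin(\hat Z_{i_{k+1}}+d)\big].
$$
The maps $T_k$ are $8$--Lipschitz. For any solution of the recursion we have $|d_k|\le8$, so the series $X-Z=\sum_k(2\alpha_k)^{-1/2}d_ke_{i_k}$ converges uniformly in $H$. Thus $X$ is a strong solution.

Let $c=\frac{5\sqrt2}4e^{-1/2}=1.07\ldots$ Since $1<c<\pi/2$, the map $m\mapsto c\sin m$ has a fixed point $m^*\in(0,\pi/2)$, and it is an increasing bijection of $[0,m^*]$. Each $m_1\in[0,m^*]$ therefore determines a sequence in $[0,m^*]$ by
\begin{equation}\label{e4.4}
m_k=c\sin m_{k+1} .
\end{equation}
We take $\bar d_k=m_kS_{k-1}$. Observe that $S_k-S_{k+1}=S_{k-1}\chi_k(1-\chi_{k+1})$, and that $\bar d_{k+1}=m_{k+1}$ wherever this factor is nonzero. Hence
\begin{equation}\label{e4.5}
T_k\bar d_{k+1}-\bar d_k=m_k(R_kS_{k-1}-S_{k-1})+R_k(S_{k-1}\xi_k),
\end{equation}
where
$$
\xi_k=5\sqrt2\,\chi_k(1-\chi_{k+1})\sin(\hat Z_{i_{k+1}}+m_{k+1})-m_k .
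$$
The process $\xi_k$ is bounded by $10$ and independent of $S_{k-1}$. It is a function of $(\hat Z_{j_k},\hat Z_{i_{k+1}},\hat Z_{j_{k+1}})$ whose mean under $N(0,I_3)$ is $c\sin m_{k+1}-m_k=0$.
\medskip

{\it Step 2}. Choice of the indices.
\medskip

Suppose that the indices preceding $i_k$ have been chosen. For $0<s<t$ we have
$$
\hat Z_j(t)=e^{-\lambda_j(t-s)}\Big(\hat Z_j(s)+\sqrt{e^{2\lambda_j(t-s)}-1}\;\zeta\Big),
$$
with $\zeta$ standard Gaussian and independent of $\hat Z_j(s)$. The density of $\hat Z_j(s)$ is at most $(2\pi(1-e^{-2\lambda_js}))^{-1/2}$. Estimating the probability of a change of sign, we get for every $x$
$$
\E|S_{k-1}(t)-S_{k-1}(s)|\le\eta_k(s,t):=1\wedge\sum_{l<k}\Big(\frac{e^{2\lambda_{j_l}(t-s)}-1}{1-e^{-2\lambda_{j_l}s}}\Big)^{1/2} .
$$
Since $|R_kS_{k-1}-S_{k-1}|\le1$, it follows that
$$
\|R_kS_{k-1}-S_{k-1}\|^2\le\int_0^\infty e^{-t}\Big(e^{-\alpha_kt}+\int_0^t\alpha_ke^{-\alpha_k(t-s)}\eta_k(s,t)\,ds\Big)dt .
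$$
As $\eta_k(s,t)\to0$ when $s\uparrow t$, the right hand side tends to $0$ as $\alpha_k\to\infty$. We choose $i_k$ so large that the first term on the right of \eqref{e4.5} has norm at most $\frac1216^{-k}$, for all $x$ and $m_1$.

With $i_k$ fixed, independence gives
$$
\|R_k(S_{k-1}\xi_k)\|^2\le\int_0^\infty e^{-t}\int_0^t\!\!\int_0^t\alpha_k^2e^{-\alpha_k(2t-r-s)}\big|\E[\xi_k(r)\xi_k(s)]\big|\,dr\,ds\,dt .
$$
By \eqref{e4.2}, for distinct $r,s>0$ we have $\E[\xi_k(r)\xi_k(s)]\to0$ as $j_k\to\infty$. The convergence is uniform in $m_1$, in the later indices $j_{k+1}>i_{k+1}>j_k$, and in all $x$ such that
\begin{equation}\label{e4.6}
|x_j|\le1\quad\text{for all }j\ge j_k .
\end{equation}
By dominated convergence we can choose $j_k$ so that, under \eqref{e4.6}, the second term on the right of \eqref{e4.5} also has norm at most $\frac1216^{-k}$. This completes the definition of $F$, which depends neither on $x$ nor on $m_1$.
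\medskip

{\it Step 3}. The solutions and their laws.
\medskip

Fix $x\in H$. Condition \eqref{e4.6} holds for all large $k$, and then $\epsilon_k\le16^{-k}$. For each $m_1\in[0,m^*]$, Lemma \ref{l4.1} with $K=8$ gives a strong solution such that
$$
\|d_k-m_kS_{k-1}\|\le2\cdot16^{-k}\qquad\text{for large }k .
$$
Write $I(d)=\E\int_0^\infty e^{-t}d(t)\,dt$, so that $|I(d)|\le\|d\|$. The number $I(d_k)=I(\hat X_{i_k})-I(\hat Z_{i_k})$ is determined by the law of $X$. By independence,
$$
I(S_{k-1})\ge e^{-2}\prod_{l<k}\min_{1\le t\le2}\P(Z_{j_l}(t)\ge0).
$$
The factors are positive and tend to $1/2$ by \eqref{e4.1}. Hence $I(S_{k-1})\ge c_x3^{-k}$ for some $c_x>0$. If $m_1\ne m_1'$, then \eqref{e4.4} gives $|m_k-m_k'|\ge2^{-k}|m_1-m_1'|$. The corresponding solutions satisfy
$$
|I(d_k)-I(d_k')|\ge c_x|m_1-m_1'|\,6^{-k}-4\cdot16^{-k}>0
$$
for large $k$. So their laws are different.
\end{proof}

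\subsection{A continuous supercritical drift}

\begin{proof}[Proof of Theorem \ref{t2}(ii)]
The factors $S_k$ served to keep $F$ bounded, and they are no longer needed. We require $\sqrt{\alpha_k}/\psi_{i_k}\le2^{-k}$ and set
$$
F(y)=\frac54\sum_{k\ge1}\frac{\sqrt{\alpha_k}}{\psi_{i_k}}\,\sin(\hat y_{i_{k+1}})\,e_{i_k} .
$$
This is a uniformly convergent series of bounded Lipschitz functions. So $F$ is bounded and uniformly continuous. With the notation of the previous proof, the equation reduces to $d_k=T_kd_{k+1}$, where now
$$
T_kd=\frac{5\sqrt2}4\,R_k\big[\sin(\hat Z_{i_{k+1}}+d)\big].
$$
Take $\bar d_k=m_k$, with $m_k$ as in \eqref{e4.4}. Then \eqref{e4.5} holds with $1$ in place of $S_{k-1}$ and with
$$
\xi_k=\frac{5\sqrt2}4\sin(\hat Z_{i_{k+1}}+m_{k+1})-m_k,
$$
which again has mean zero under the standard Gaussian law. Steps 2 and 3 apply with every $S_k$ replaced by $1$. The index $j_k$ now serves only as a lower bound for $i_{k+1}$, and the new requirement on $i_k$ holds as soon as $i_k$ is large.
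\end{proof}

\subsection{A covariance continuous in $\mathcal S_p$, $p>2$}

\begin{proof}[Proof of Theorem \ref{t2}(iii)]
Let $\delta_k=4^{-k^2}$ and $n_k=16^{k^2+k}$. Then
\begin{equation}\label{e4.7}
\delta_k\le\frac14,\qquad n_k\delta_k^2=16^k,\qquad\sum_kn_k\delta_k^p<\infty\quad\text{for all }p>2 .
\end{equation}
Let $J_k$ be disjoint sets of $n_k$ indices, to be chosen in Step 2, with $\sum_{j\in J_k}\lambda_j^{-1/2}\le2^{-k}$. Let $\phi(s)=(-1)\vee(s\wedge1)$ and
$$
r_k(y)=\Big(\frac1{n_k}\sum_{j\in J_k}\hat y_j^2\Big)^{1/2},\qquad g_k(y)=\phi\Big(\frac{r_k(y)-1}{\delta_k}\Big).
$$
Define
$$
\sigma(y)e_j=(1+\delta_kg_{k+1}(y))\,e_j\quad\text{for }j\in J_k,
$$
and $\sigma(y)e_j=e_j$ for all other $j$. Then $\frac34I\le\sigma\le\frac54I$. By \eqref{e4.7}, $\sigma^2-I$ is a series of bounded continuous finite rank functions which converges uniformly in $\mathcal S_p$ for every $p>2$. So $\sigma$ has the stated properties.
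\medskip

{\it Step 1}. Reduction to a recursion.
\medskip

For $d\in\mathcal H$ let $T_kd(t)$ be the value of $g_k$ at the coordinates
\begin{equation}\label{e4.8}
X_j(t)=Z_j(t)+\delta_kv_j(t),\qquad v_j(t)=\int_0^te^{-\lambda_j(t-s)}d(s)\,dW_j(s),\qquad j\in J_k .
\end{equation}
By the triangle inequality and the It\^o isometry,
$$
\E|T_kd(t)-T_kd'(t)|^2\le\frac1{n_k}\sum_{j\in J_k}\int_0^t2\lambda_je^{-2\lambda_j(t-s)}\,\E|d(s)-d'(s)|^2ds .
$$
Hence $T_k$ is $1$--Lipschitz on $\mathcal H$.

Suppose that $d_k=T_kd_{k+1}$ for all $k$, so that $|d_k|\le1$. Define $X_j$ by \eqref{e4.8} with $d=d_{k+1}$ if $j\in J_k$, and by $X_j=Z_j$ for all other $j$. It\^o's formula gives
$$
v_j(t)^4\le6\int_0^tv_j^2\,ds+4\int_0^tv_j^3\,d_{k+1}\,dW_j .
$$
By Burkholder's inequality, $\E v_j(t)^{2}\le C\lambda_j^{-1}$ and $\E v_j(t)^{6}\le C\lambda_j^{-3}$. Using it once more we get $\E\sup_{t\le T}v_j^4\le C_T\lambda_j^{-1}$, and therefore
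$$
\E\sum_j\sup_{t\le T}|X_j-Z_j|^2\le C_T^{1/2}\sum_k\sum_{j\in J_k}\lambda_j^{-1/2}<\infty .
$$
Thus $X$ has continuous paths in $H$. Since $g_k(X)=d_k$, it is a strong solution of \eqref{e1.3} with $F=0$.
\medskip

{\it Step 2}. Choice of the sets $J_k$ and conclusion.
\medskip

Let $d$ be a constant $m\in[0,1]$. For $t>0$, the variables $\hat X_j(t)$, $j\in J_k$, given by \eqref{e4.8} are independent and Gaussian. Their means are as in \eqref{e4.1}, and their variances are $(1+\delta_km)^2(1-e^{-2\lambda_jt})$. For fixed $k$, as $\min J_k\to\infty$, their joint law converges in total variation to $N(0,(1+\delta_km)^2I_{n_k})$. The convergence is uniform in $m$ and in $|x_j|\le1$.

Under the limit law, $r_k=(1+\delta_km)\varrho$, where $\varrho\ge0$ and $n_k\varrho^2$ is chi--square with $n_k$ degrees of freedom. We have $\E(\varrho-1)^2\le\E(\varrho^2-1)^2=2/n_k$. Since $\phi$ is $1$--Lipschitz and $\phi(m)=m$, under this law
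$$
\E|g_k-m|^2\le\Big(\frac54\Big)^2\frac2{n_k\delta_k^2}=\frac{25}8\,16^{-k} .
$$
By dominated convergence in $t$, we can choose the sets $J_k$ one after the other so that
$$
\|T_km-m\|\le2\cdot4^{-k}
$$
for all $m\in[0,1]$ and all $x$ with $|x_j|\le1$ for $j\in J_k$.

For a given $x\in H$ this bound holds for all large $k$. Apply Lemma \ref{l4.1} with $K=1$ and $\bar d_k=m$. For each $m\in[0,1]$ we obtain a strong solution such that $\|g_k(X)-m\|\to0$ as $k\to\infty$. The law of $X$ determines $m$, so these laws are pairwise different.
\end{proof}

\begin{thebibliography}{IMMTZ90}

\bibitem[ABGP06]{ABGP06} S. R. Athreya, R. F. Bass, M. Gordina and E. A. Perkins, {\it Infinite dimensional stochastic differential equations of Ornstein--Uhlenbeck type}, Stochastic Process. Appl. {\bf 116}, 381--406, 2006.

\bibitem[BeOrSc]{BeOrSc} F. Bertacco, C. Orrieri and L. Scarpa, {\it Weak uniqueness by noise for singular stochastic PDEs}, arXiv preprint, 2023.

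\bibitem[ChGo01]{ChGo01} A. Chojnowska-Michalik and B. Goldys, {\it Generalized Ornstein--Uhlenbeck semigroups: Littlewood--Paley--Stein inequalities and the P. A. Meyer equivalence of norms}, J. Funct. Anal. {\bf 182}, 243--279, 2001.

\bibitem[DaDe17]{DaDe17} G. Da Prato and A. Debussche, {\it An integral inequality for the invariant measure of a stochastic reaction--diffusion equation}, J. Evol. Equ. {\bf 17}, 197--214, 2017.

\bibitem[DaZa02]{DaZa02} G. Da Prato and J. Zabczyk, {\it Second order partial differential equations in Hilbert spaces}, Cambridge University Press, 2002.

\bibitem[DoPr24]{DoPr24} E. Dolera and E. Priola, {\it A counterexample to $L^\infty$-gradient type estimates for Ornstein--Uhlenbeck operators}, Ann. Mat. Pura Appl. {\bf 203}, 2024.

\bibitem[EtKu86]{EtKu86} S. N. Ethier and T. G. Kurtz, {\it Markov processes: characterization and convergence}, Wiley, 1986.

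\bibitem[GeLu08]{GeLu08} M. Geissert and A. Lunardi, {\it Invariant measures and maximal $L^2$ regularity for nonautonomous Ornstein--Uhlenbeck equations}, J. Lond. Math. Soc. {\bf 77}, 719--740, 2008.

\bibitem[IMMTZ90]{IMMTZ90} I. Iscoe, M. B. Marcus, D. McDonald, M. Talagrand and J. Zinn, {\it Continuity of $\ell^2$-valued Ornstein--Uhlenbeck processes}, Ann. Probab. {\bf 18}, 68--84, 1990.

\bibitem[Kr80]{Kr80} N. V. Krylov, {\it Controlled diffusion processes}, Springer, 1980.

\bibitem[Na97]{Na97} N. Nadirashvili, {\it Nonuniqueness in the martingale problem and the Dirichlet problem for uniformly elliptic operators}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. {\bf 24}, 537--549, 1997.

\bibitem[Pr21]{Pr21} E. Priola, {\it An optimal regularity result for Kolmogorov equations and weak uniqueness for some critical SPDEs}, Ann. Probab. {\bf 49}, 1310--1346, 2021.

\bibitem[Pr23]{Pr23} E. Priola, {\it Correction to ``An optimal regularity result for Kolmogorov equations and weak uniqueness for some critical SPDEs''}, Ann. Probab. {\bf 51}, 2023. See also the revised arXiv version of \cite{Pr21}.

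\bibitem[Sa99]{Sa99} M. V. Safonov, {\it Nonuniqueness for second-order elliptic equations with measurable coefficients}, SIAM J. Math. Anal. {\bf 30}, 879--895, 1999.

\bibitem[StVa79]{StVa79} D. W. Stroock and S. R. S. Varadhan, {\it Multidimensional diffusion processes}, Springer, 1979.

\bibitem[Za00]{Za00} L. Zambotti, {\it An analytic approach to existence and uniqueness for martingale problems in infinite dimensions}, Probab. Theory Related Fields {\bf 118}, 147--168, 2000.

\end{thebibliography}
\end{document}
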